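\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\spectwo}{\operatorname{Spec}_2}
\newcommand{\specd}{\operatorname{Spec}_{\mathrm{disc}}}
\newcommand{\spece}{\operatorname{Spec}_{\mathrm{ess}}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\spa}{\operatorname{Span}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
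\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[]{Classification of the limiting sets of second order spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be any self-adjoint operator on a separable Hilbert space. We
determine all the sets which occur as limiting sets of its second order
spectra when the trial subspaces exhaust $\dom M$. The points which are
always approximated are those in the closure of the discrete spectrum,
and those isolated eigenvalues whose reduced resolvent differs from a
scalar by an operator in the Matsaev ideal. If the essential spectrum has
at least three points, there is an orthonormal basis for which the second
order spectra converge to the closure of the discrete spectrum together
with one pair of non-real points. This answers two questions of
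Shargorodsky. We also give an asymptotically exact estimate for the
distance from an isolated eigenvalue to the second order spectrum, with
the optimal order of dependence on the multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a self-adjoint operator on a separable infinite dimensional
Hilbert space $\CH$. A method which computes $\spec M$ from finite
dimensional subspaces $\CL\subset\dom M$ can fail in two ways. It may
produce spurious points, and it may miss genuine ones. The second order
spectrum $\spectwo(M|\CL)$, introduced by Davies \cite{D}, is the set of
$z\in\C$ for which some $0\ne u\in\CL$ satisfies
\[
 \langle (M-z)u,(M-\bar z)v\rangle=0\qquad\text{for all }v\in\CL .
\]
It avoids the first failure, because for each such $z$ the interval
$[\Re z-|\Im z|,\Re z+|\Im z|]$ meets $\spec M$, see \cite{LS,S1}. In
this paper we find the exact extent of the second.

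Call a sequence $(\CL_n)$ \emph{admissible} if the distance in the graph
norm from each vector of $\dom M$ to $\CL_n$ tends to zero. The limiting
set of a sequence is
\[
 \Lambda=\{z\in\widehat\C\,:\,z_n\to z\text{ for some }
 z_n\in\spectwo(M|\CL_n)\},
\]
where $\widehat\C$ is the Riemann sphere with the chordal metric.

Boulton \cite[theorem 1]{B1} proved that an isolated eigenvalue $\lambda$
of finite multiplicity lies in $\Lambda$, provided that the orthogonal
projections $P_n$ onto $\CL_n\subset\dom M^2$ tend strongly to $I$ and
\begin{equation}\label{H}
 P_nM^kP_n\psi\to\lambda^k\psi\quad(k=1,2)\qquad
 \text{whenever } M\psi=\lambda\psi .
\end{equation}
Rates of convergence were found in \cite{B2,BS}. Strauss \cite{St}
improved them to $\dist(\lambda,\spectwo(M|\CL_n))=O(\delta_n)$, where
$\delta_n$ measures the distance of the whole eigenspace from $\CL_n$.

The essential spectrum behaves differently. Given a finite union of
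compact intervals, Shargorodsky \cite{S2} constructed an operator with
that spectrum, and nested subspaces, for which the second order spectra
converge to a prescribed set. This set has to meet the interior of each
interval, and the dimensions of the subspaces grow very fast. He asked
whether the phenomenon persists when the growth of $\dim\CL_n$ is
restricted, and whether the limit can be disjoint from the spectrum.

Our first result concerns approximation. Let $\lambda$ be an isolated
eigenvalue, of any multiplicity, with eigenspace $\CE$. Put
\[
 R=[(M-\lambda)|\CE^\perp]^{-1},\qquad
 g=\|R\|^{-1}=\dist(\lambda,\spec M\setminus\{\lambda\}).
\]
The Matsaev ideal consists of the compact operators $K$ whose singular
values satisfy $\|K\|_\omega:=\sum_j s_j(K)/j<\infty$. We say that
$\lambda$ is a \emph{Matsaev point} if $R-c$ belongs to this ideal for
some $c\in\R$. This holds, for instance, if $R$ is in a Schatten class.
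For $\CL\neq\{0\}$ let
\[
 \varepsilon(\CL)=\min_{0\ne u\in\CL}\frac{\|(M-\lambda)u\|}{\|u\|},
 \qquad d(\CL)=\dist(\lambda,\spectwo(M|\CL)).
\]

\begin{theorem}\label{t1}
Let $\lambda$ be an isolated eigenvalue of $M$ and let
$m=\min\{\dim\CE,\dim\CL\}$. If $\varepsilon(\CL)=0$, then $d(\CL)=0$.
Otherwise
\begin{equation}\label{main}
 0\le\frac1{\varepsilon(\CL)}-\frac1{d(\CL)}\le\frac{9+3\log m}{g}.
\end{equation}
If $\lambda$ is a Matsaev point, the right hand side can be replaced by
$g^{-1}+\frac4\pi\|R-c\|_\omega$.
\end{theorem}

Suppose that $\lambda$ has finite multiplicity or is a Matsaev point, and
let $(\CL_n)$ be any sequence. Then $\lambda\in\Lambda$ \emph{if and only
if} $\varepsilon(\CL_n)\to0$, and in that case
$d(\CL_n)=\varepsilon(\CL_n)+O(\varepsilon(\CL_n)^2)$. Condition \eqref{H}
for a single eigenvector already gives $\|(M-\lambda)P_n\psi\|\to0$, so
the theorem of \cite{B1} is included. For an arbitrary isolated eigenvalue
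it is enough that $\varepsilon(\CL_n)(1+\log\dim\CL_n)\to0$. We show in
section~4 that the logarithm in \eqref{main} cannot be replaced by a
function of slower growth.

Our main result says that theorem~\ref{t1} accounts for all the
approximation which the method guarantees. Let $\Sigma$ be $\spece M$,
with the point $\infty$ added if $M$ is unbounded. Each component of
$(\R\cup\{\infty\})\setminus\Sigma$ is the diameter of an open disc of
$\widehat\C$. Let $\CQ$ be the complement of the union of these discs,
with $\CQ=\Sigma$ if $\Sigma$ is a single point. This region was
introduced in \cite{S1}. Finally, let $\Lambda_0$ be the union of the set
of Matsaev points and the closure in $\widehat\C$ of $\specd M$.

\begin{theorem}\label{t2}
For every self-adjoint $M$ and every $\Lambda\subset\widehat\C$ the
following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is the limiting set of an admissible sequence.
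\item[(b)] $\Lambda$ is the limiting set of an admissible sequence
$\CL_n=\spa\{\phi_j\}_{j=1}^n$, where $\{\phi_j\}_{j=1}^\infty$ is an
orthonormal basis of $\CH$.
\item[(c)] $\Lambda$ is closed, symmetric with respect to $\R$, and
$\Lambda_0\subseteq\Lambda\subseteq\Lambda_0\cup\CQ$.
\end{itemize}
If these hold, $\Sigma$ has at least three points and
$\Lambda\cap\CQ\ne\varnothing$, then the basis can be chosen so that
$\spectwo(M|\CL_n)\to\Lambda$ in the Hausdorff metric.
\end{theorem}

Matsaev points exist only if $\Sigma$ has at most two points. For every
other operator, then, all the spectrum outside the closure of $\specd M$
can be lost at once. For example, multiplication by $x$ on $L^2(-1,1)$ has
an orthonormal basis for which $\spectwo(M|\CL_n)\to\{\pm i\}$. Both
questions of \cite{S2} therefore have a positive answer, with
$\dim\CL_n=n$. When $\Sigma$ has exactly two points, our basis has the
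prescribed limiting set, but we prove Hausdorff convergence only along a
subsequence.

Section~2 collects known facts. In section~3 we prove theorem~\ref{t1} by
means of triangular truncation, following ideas of Matsaev, Gohberg and
Krein \cite{GK}, and Kahan \cite{K}. Section~4 contains an example which
shows that these estimates are sharp. In section~5 we use Runge's theorem
to add a vector to a trial space while keeping control of the second order
spectrum, and in section~6 we iterate this step. The idea of producing
pencils with a single pair of zeros from triangular matrices, used in
sections~4 and~5, comes from \cite{S2}. Theorem~\ref{t2} is proved in
section~7.

\section{Second order spectrum and determinants}

Inner products are linear in the first argument. Let $\CG$ be $\dom M$
with the graph inner product, and let $B_i=M^i(1+M^2)^{-1}$, $i=0,1,2$.
These operators are bounded and self-adjoint on $\CG$, and
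\[
 q_z(u,v):=\langle (M-z)u,(M-\bar z)v\rangle
 =\langle(B_2-2zB_1+z^2B_0)u,v\rangle_\CG .
\]
If $\{u_j\}$ is a basis of $\CL$, the leading coefficient of
$\det(q_z(u_j,u_k))$ is the Gram determinant of the basis. Denote by
$D_\CL(z)$ the corresponding monic polynomial, with $D_{\{0\}}=1$. It is
real, it has degree $2\dim\CL$, and its zero set is $\spectwo(M|\CL)$. It
depends continuously on the vectors $u_j\in\CG$. It is multiplicative for
sums of subspaces which lie in mutually orthogonal reducing subspaces of
$M$. We write
\[
 \pi_w(z)=(z-w)(z-\bar w),\qquad S^\pm=S\cup\{\bar z:z\in S\},
\]
and $\CL+x$ for $\CL+\C x$. A \emph{flag} is a nested sequence with
$\dim\CL_n=n$. By the Gram--Schmidt process, (b) asks for an admissible
flag.

Let $w\in\spectwo(M|\CL)$ and let $u$ be a corresponding unit vector. The
monic quadratic $q_z(u,u)$ is non-negative on $\R$ and vanishes at $w$, so
it equals $\pi_w$. Thus
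\begin{equation}\label{mom}
 \langle Mu,u\rangle=\Re w,\qquad
 \|(M-t)u\|=|w-t|\quad(t\in\R).
\end{equation}

If $\mu\in\R\setminus\spec M$, the map $z\mapsto(z-\mu)^{-1}$ takes
$\spectwo(M|\CL)$ onto $\spectwo((M-\mu)^{-1}|(M-\mu)\CL)$. This is a case
of the mapping theorem of \cite{BS}, and it follows from
\[
 [(M-\mu)^{-1}-(z-\mu)^{-1}](M-\mu)=-(z-\mu)^{-1}(M-z).
\]
The operator $M-\mu$ is an isomorphism of $\CG$ onto $\CH$, so it
preserves admissibility. The sets $\Sigma$, $\CQ$ and $\Lambda_0$ are
transformed by the same M\"obius map. For the Matsaev points, note that the
new reduced resolvent is $-(\lambda-\mu)-(\lambda-\mu)^2R$. In proving
theorem~\ref{t2} we can therefore assume that
\begin{equation}\label{red}
 M\text{ is bounded}\qquad\text{or}\qquad\spec M=\R .
\end{equation}

Assume \eqref{red} and put $\mathcal C=\conv\{(t,t^2):t\in\spece M\}$. Each
of the discs removed in the definition of $\CQ$ corresponds to a chord of
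the parabola. Hence a finite $z$ lies in $\CQ$ if and only if
$(\Re z,|z|^2)\in\mathcal C$. If $\Sigma$ has at least three points, let
\[
 \CU=\{z\,:\,\Im z>0,\ (\Re z,|z|^2)\in\operatorname{int}\mathcal C\}.
\]
This set is homeomorphic to $\operatorname{int}\mathcal C$, so it is a
simply connected domain, and $\CU^\pm$ is dense in $\CQ$.

The following inclusion is known \cite{S1,BS}.

\begin{lemma}\label{upper}
For an admissible sequence, $\Lambda\subseteq\specd M\cup\CQ$.
\end{lemma}
\begin{proof}
If $\spec M=\R$ there is nothing to prove, so let $M$ be bounded. Let
$z_n\in\spectwo(M|\CL_n)$ tend to $z$, with unit vectors $u_n$. Passing to
a subsequence, $u_n\rightharpoonup u$, and admissibility gives
$(M-z)^2u=0$. If $u\ne0$, then $z$ is an eigenvalue. If $u=0$, the spectral
measures of the $u_n$ accumulate at a probability measure on $\Sigma$. By
\eqref{mom} its first two moments are $\Re z$ and $|z|^2$, so $z\in\CQ$.
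\end{proof}

\section{Proof of theorem 1}

We begin with a finite form of Matsaev's estimate for triangular
truncation.

\begin{lemma}\label{tri}
Let $Z=A+iY$ be an upper triangular $n\times n$ matrix, with $A$ and $Y$
Hermitian. Split $\{1,\dots,n\}$ into $N$ consecutive blocks and write a
unit vector $x$ accordingly as $x_1+\dots+x_N$. Then, for every $c\in\R$,
\[
 \Big|\langle Yx,x\rangle-\sum_k\langle Yx_k,x_k\rangle\Big|
 \le\frac4\pi\sum_{j=1}^N\frac{s_j(A-c)}j .
\]
\end{lemma}
\begin{proof}
For $k<l$ we have $\langle Zx_k,x_l\rangle=0$. Hence, for $k\ne l$,
\[
 \langle Yx_k,x_l\rangle=i\sgn(l-k)\langle(A-c)x_k,x_l\rangle .
\]
The left hand side in the lemma is thus $|\mathrm{Tr}\,(A-c)S|$, where
$S=\sum_{k,l} i\sgn(l-k)x_kx_l^\ast$ has rank at most $N$. Divide $(0,1)$
into consecutive intervals of lengths $\|x_k\|^2$. On $\spa\{x_k\}$, the
operator $S$ is unitarily equivalent to the compression to the
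corresponding step functions of the integral operator with kernel
$i\sgn(t-s)$. The latter has the complete system of eigenfunctions
$e^{i\pi(2p+1)t}$, $p\in\Z$, with eigenvalues of modulus $2/(\pi|2p+1|)$.
Therefore $s_j(S)\le4/(\pi j)$, and von Neumann's trace inequality
completes the proof.
\end{proof}

If $\varepsilon(\CL)=0$, then $\CL$ contains an eigenvector and
$d(\CL)=0$. Assume that $\varepsilon(\CL)>0$. By \eqref{mom},
$\varepsilon(\CL)\le d(\CL)$. Put $\CV=(M-\lambda)\CL\subset\CE^\perp$.
Since $\CL\cap\CE=\{0\}$, there is a linear map $C:\CV\to\CE$ such that
\begin{equation}\label{graph}
 \CL=\{Rv+Cv\,:\,v\in\CV\}.
\end{equation}
With $\zeta=(z-\lambda)^{-1}$,
\begin{equation}\label{inv}
 \zeta^2q_z(Rv+Cv,Rv'+Cv')=
 \langle(\zeta-R)v,(\bar\zeta-R)v'\rangle+\langle Cv,Cv'\rangle .
\end{equation}
The right hand side is the form of a monic quadratic matrix polynomial on
$\CV$ which is non-negative for real $\zeta$. Every such polynomial can be
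written as $(\zeta-Z^\ast)(\zeta-Z)$, see \cite[chapter 12]{GLR}. Comparing
coefficients, $A:=\Re Z$ is the compression of $R$ to $\CV$, and
\[
 \|Zv\|^2=\|Rv\|^2+\|Cv\|^2=\|Rv+Cv\|^2 .
\]
Hence $\|A\|\le g^{-1}$ and $\|Z\|=1/\varepsilon(\CL)$, while the spectral
radius of $Z$ is $\rho=1/d(\CL)$. Put $Y=\Im Z$ and choose an orthonormal
basis in which $Z$ is upper triangular. The diagonal entries of $Y$ have
modulus at most $\rho$.

If $\lambda$ is a Matsaev point, lemma~\ref{tri} with blocks of length one
gives $\|Y\|\le\rho+\frac4\pi\|R-c\|_\omega$. Since
$\|Z\|\le g^{-1}+\|Y\|$, the last assertion of the theorem follows.

We now prove \eqref{main}. Put $t=\max\{\rho,g^{-1}\}$. We claim that
\begin{equation}\label{Y}
 \|Y\|\le t+\frac8{\pi g}(1+\log4m).
\end{equation}
Suppose that $\|Y\|>t$, and choose a sign and a unit vector $x$ such that
$\pm Yx=\|Y\|x$. On $\ker C$, which has codimension at most $m$, we have
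$\|Zv\|\le g^{-1}\|v\|$. The spectral projection $\Pi$ of $\pm Y$ for
$(t,\infty)$ therefore has rank at most $m$, and
\[
 \pm Y\le t+(\|Y\|-t)\Pi .
\]
Let $\sigma_j$ be the sum of the squared moduli of the first $j$
coordinates of $x$. Make a block of length one out of each $j$ for which
$(\sigma_{j-1},\sigma_j]$ contains one of the numbers $l/(2m)$,
$1\le l<2m$. As the other blocks take the maximal runs of the remaining
indices. There are fewer than $4m$ blocks. For those of the first kind,
$|\langle Yx_k,x_k\rangle|\le\rho\|x_k\|^2$. Those of the second kind
satisfy $\|x_k\|^2\le1/(2m)$, so the sum of $\langle\Pi x_k,x_k\rangle$
over them is at most $\mathrm{Tr}\,\Pi/(2m)\le1/2$. Lemma~\ref{tri} with
$c=0$ now gives
\[
 \|Y\|\le t+\frac{\|Y\|-t}2+\frac4{\pi g}(1+\log4m),
\]
which is \eqref{Y}. Finally, $\|Z\|\le g^{-1}+\|Y\|$, $t\le\rho+g^{-1}$ and
$2+\frac8\pi(1+\log4m)\le9+3\log m$. This proves theorem~\ref{t1}.

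\section{An example of loss of approximation}

We keep the notation $\lambda,\CE,R$. The subspace in the next lemma may
come very close to $\CE$ while its second order spectrum stays away from
$\lambda$. It is a finite version of the trigonometric examples in the
theory of Volterra operators \cite{GK}.

\begin{lemma}\label{ex}
Let $c\in\R$, and let $f_1,\dots,f_{8N}$ be orthonormal eigenvectors of
$K=R-c$ with eigenvalues $\kappa_1\ge\dots\ge\kappa_{8N}>0$. Let
$\CE_0\subseteq\CE$ have dimension $4N$. There exist
$\CV\subset\spa\{f_j\}$ of dimension $4N$ and $C:\CV\to\CE_0$ such that
\[
 \|C\|\ge\frac1{2\pi}\sum_{j=1}^N\frac{\kappa_j-\kappa_{N+1}}j,
\]
and the subspace \eqref{graph} satisfies $|(z-\lambda)^{-1}-c|\le3\kappa_1$
for all $z\in\spectwo(M|\CL)$.
\end{lemma}
\begin{proof}
Put $n=4N$ and
\[
 \alpha_j=\sum_{\ell=1}^N(\kappa_\ell-\kappa_{\ell+1})
 \max\{1-j/\ell,0\},\qquad 1\le j\le n .
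\]
Then $0\le\alpha_j\le\kappa_j-\kappa_{N+1}$ for $j\le N$, $\alpha_j=0$ for
$j\ge N$, and $\sum\alpha_j\le n\kappa_1/8$. Let $T_j$ be the lower
triangular matrix with entries
\[
 n^{-1}e^{2\pi ij(p-q)/n}(1+\sgn(p-q)),\qquad 0\le p,q<n,
\]
and let $Z=\kappa_n+2i\kappa_1+\sum\alpha_jT_j$. The only eigenvalue of $Z$
is $\kappa_n+2i\kappa_1+n^{-1}\sum\alpha_j$. Its modulus is at most
$3\kappa_1$.

Let $\chi_k=n^{-1/2}(e^{2\pi ikp/n})_{p=0}^{n-1}$. Since
$\Re T_j=\chi_j\chi_j^\ast$, the matrix $\Re Z$ has the orthonormal
eigenvectors $\chi_1,\dots,\chi_n$, with eigenvalues
$\kappa_n+\alpha_j\in[\kappa_{n+j},\kappa_j]$. The vectors $\chi_k$ with
$k\in\Z+\frac12$, $|k|<n/2$, form another orthonormal basis. For such $k$
the number $\theta=e^{2\pi i(j-k)/n}$ satisfies $\theta^n=-1$, so
\[
 \sum_{q=0}^{n-1}\sgn(p-q)\theta^{p-q}=\sum_{l=1}^{n-1}\theta^l
 =i\cot\frac{\pi(j-k)}n .
\]
Hence these $\chi_k$ are eigenvectors of $\Im Z$, with eigenvalues
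\[
 y_k=2\kappa_1+\frac1n\sum_{j=1}^N\alpha_j\cot\frac{\pi(j-k)}n .
\]
Here $|j-k|\le3n/4$, and $|\cot y-1/y|\le2$ for $0<|y|\le3\pi/4$. Therefore
\[
 y_k\ge\frac{7\kappa_1}4+\frac1\pi\sum_{\ell=1}^N
 (\kappa_\ell-\kappa_{\ell+1})h_\ell(k),
\]
where
\[
 h_\ell(k)=\sum_{j=1}^\ell\frac{1-j/\ell}{j-k}
 =\Big(1-\frac k\ell\Big)\sum_{j=1}^\ell\frac1{j-k}-1 .
\]
The product on the right is non-negative unless $(\ell+1)/2<k<\ell$. In
that range, after cancelling the terms symmetric about $k$, the last sum
has fewer than $\ell$ terms, each at least $-1/(\ell-k)$. So
$h_\ell(k)\ge-2$ in all cases. Also
$h_\ell(1/2)\ge\frac12\sum_{j\le\ell}j^{-1}-1$. It follows that
\begin{equation}\label{ImZ}
 \Im Z\ge\kappa_1,\qquad
 \|Z\|\ge y_{1/2}\ge\kappa_1+\frac1{2\pi}
 \sum_{j=1}^N\frac{\kappa_j-\kappa_{N+1}}j .
\end{equation}

Choose unit vectors $v_j\in\spa\{f_j,f_{n+j}\}$ with
$\langle Kv_j,v_j\rangle=\kappa_n+\alpha_j$, and identify their span $\CV$
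with $\C^n$ by $v_j\leftrightarrow\chi_j$. The compression of $K$ to $\CV$
is then $\Re Z$. By \eqref{ImZ}, $\|Zv\|\ge\kappa_1\|v\|\ge\|Kv\|$. So there
is $C:\CV\to\CE_0$ with $\|Cv\|^2=\|Zv\|^2-\|Kv\|^2$, and
$\|C\|\ge\|Z\|-\kappa_1$. For this $C$, the right hand side of \eqref{inv}
is the form of $(\zeta-c-Z^\ast)(\zeta-c-Z)$, which proves the lemma.
\end{proof}

Let $M$ have the eigenvalues $0$, $1$ and $2$, with multiplicities $4N$,
$N$ and $\infty$. For $\lambda=c=0$ we have $g=1$ and $m=4N$, and the lemma
yields
\[
 \frac1{\varepsilon(\CL)}-\frac1{d(\CL)}\ge\frac{\log N}{4\pi}-3 .
\]
The order $\log m$ in \eqref{main} is therefore optimal.

\section{Moving the second order spectrum}

In this section we assume \eqref{red} and that $\Sigma$ has at least three
points. Fix distinct $t_1,t_2,t_3\in\spece M$.

By a \emph{pencil} we mean a matrix polynomial of degree at most two with
Hermitian coefficients. Its norm is the largest norm of a coefficient. A
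pencil is \emph{representable} if it is a finite sum
$\sum_t(z-t)^2\Gamma_t$ with $t\in\spece M$ and $\Gamma_t\ge0$.

If $Q$ is a representable $n\times n$ pencil, there is a sequence of linear
maps $J:\C^n\to\CG$ along which
\begin{equation}\label{J}
 Jy\rightharpoonup0\ \text{ in }\CG,\qquad
 q_z(Jy,Jy')\to\langle Q(z)y,y'\rangle .
\end{equation}
Indeed, take $J=\sum_tJ_t\Gamma_t^{1/2}$, where the $J_t$ are weakly null
sequences of isometries from $\C^n$ into the spectral subspaces of
shrinking neighbourhoods of the points $t$.

\begin{lemma}\label{int}
For each compact $S\subset\CU$ there is $\kappa_0>0$ with the following
property. If $Z$ is a normal matrix of any size with spectrum in $S$, then
every pencil within $\kappa_0$ of $(z-Z^\ast)(z-Z)$ is representable.
\end{lemma}
\begin{proof}
For $w\in\CU$, the polynomial $\pi_w$ is an interior point of the cone of
representable scalar pencils. By compactness there is $b>0$ such that
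$\pi_w-b\sum_{l=1}^3(z-t_l)^2$ is representable for all $w\in S$.
Diagonalising $Z$, we see that
$(z-Z^\ast)(z-Z)-b\sum_l(z-t_l)^2$ is representable. The three polynomials
$(z-t_l)^2$ form a basis of the real quadratics. So every pencil of
sufficiently small norm equals $\sum_l(z-t_l)^2H_l$ with $H_l=H_l^\ast$ and
$\|H_l\|\le b$. Adding the two expressions proves the lemma.
\end{proof}

We shall use Lin's theorem \cite{L,FR} in the following form. For each
$\eta>0$ there is $\eta'>0$ such that every square matrix $N$ with
$\|N\|\le1$ and $\|N^\ast N-NN^\ast\|\le\eta'$, whatever its size, lies
within $\eta$ of a normal contraction.

The next lemma realises a given rational function by a pencil with a single
pair of zeros. The function has to be small only on a curve surrounding its
pole, and the order of the pole is unrestricted.

\begin{lemma}\label{real}
Let $f$ be holomorphic and injective near the closed unit disc, and map
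this disc into $\CU$. Let $w_0=f(0)$, $0<\rho<1$ and
$\Omega=f(\{|\zeta|<\rho\})$. There exist $\kappa,\delta>0$ such that the
following holds.

Let $r$ be a real rational function with poles only at $w_0$ and
$\bar w_0$, such that $r(z)=O(z^{-2})$ at infinity and $|r|\le\delta$ on
$\partial\Omega$. Then there are a matrix $Z$ whose only eigenvalue is
$w_0$, a matrix $\Gamma>0$ and a vector $\xi$ with $\|\xi\|\le2$, such that
$Q(z)=(z-Z^\ast)\Gamma(z-Z)$ satisfies
\begin{equation}\label{green}
 \langle Q(z)^{-1}\xi,\xi\rangle=\pi_{w_0}(z)^{-1}+r(z),
\end{equation}
and every pencil within $\kappa$ of $Q$ is representable.
\end{lemma}
\begin{proof}
Let $3\kappa$ be the constant of lemma~\ref{int} for the image of the
closed unit disc. Let $\ell\ge1$ bound the order of the pole of $r$ at
$w_0$. All the constants below are independent of $r$ and $\ell$.

Let $N$ be a finite weighted shift, $Nv_k=\omega_kv_{k-1}$, where $\{v_k\}$
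is an orthonormal basis indexed by an interval of $\Z$. We take
$\omega_k=1$ for $1\le k\le\ell$, and let $\omega_k^2$ decrease to zero on
both sides in steps of size at most $\eta'$. Then $N$ is a nilpotent
contraction with $\|N^\ast N-NN^\ast\|\le\eta'$, so it lies within $\eta$
of a normal contraction $N'$. Put
\[
 Z=w_0\oplus f(N),\qquad Z'=w_0\oplus f(N').
\]
If $f_k$ are the Taylor coefficients of $f$, then $\|Z\|\le\sum|f_k|$ and
$\|Z-Z'\|\le\eta\sum k|f_k|$. Fix $\eta$ so small that $\Im Z\ge b$ for a
constant $b>0$, and that $(z-Z^\ast)(z-Z)$ is within $\kappa$ of the same
expression for $Z'$. The matrix
\[
 X_0=-i\int_0^\infty e^{itZ}e^{-itZ^\ast}\,\mathrm{d}t
\]
is skew-Hermitian, $\|X_0\|\le1/(2b)$, and $ZX_0-X_0Z^\ast=I$. It is block
diagonal, with first block $(w_0-\bar w_0)^{-1}$.

The principal part of $r$ at $w_0$ is determined by the numbers
\[
 r_k=\frac1{2\pi i}\int_{\partial\Omega}(f^{-1}(z))^k\,r(z)\,\mathrm{d}z,
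 \qquad k\ge0 .
\]
They vanish for $k\ge\ell$ and $|r_k|\le\mathrm{const}\cdot\delta\rho^k$.
Thus $y=\sum_{k<\ell}r_kv_k$ has norm $O(\delta)$. The corresponding
numbers for the function $\langle(z-f(N))^{-1}y,v_0\rangle$ are
$\langle N^ky,v_0\rangle=r_k$. So this function is the principal part of
$r$ at $w_0$. Since $r$ is real and $O(z^{-2})$, its residue $r_0$ is
purely imaginary.

For $0<\theta<1$ put
\[
 \xi=1\oplus\theta v_0,\qquad
 \chi=(w_0-\bar w_0)^{-1}\oplus\theta^{-1}y,\qquad h=\chi-X_0\xi .
\]
Then $\|h\|=O(\theta+\delta/\theta)$, and $\langle h,\xi\rangle$ is purely
imaginary. The matrix
\[
 X=X_0+\frac{h\xi^\ast-\xi h^\ast}{\|\xi\|^2}
 -\frac{\langle h,\xi\rangle}{\|\xi\|^4}\,\xi\xi^\ast
\]
is skew-Hermitian, $X\xi=\chi$, and $\|X-X_0\|\le3\|h\|$. Choose first
$\theta$ and then $\delta$ so small that $ZX-XZ^\ast$ has a positive
inverse $\Gamma$, and that $Q$ is within $\kappa$ of $(z-Z^\ast)(z-Z)$. By
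lemma~\ref{int}, every pencil within $\kappa$ of $Q$ is representable.

Finally, $\Gamma^{-1}=X(z-Z^\ast)-(z-Z)X$, so
\[
 Q(z)^{-1}=(z-Z)^{-1}X-X(z-Z^\ast)^{-1}.
\]
The principal part at $w_0$ of the left hand side of \eqref{green} is
therefore $\langle(z-Z)^{-1}\chi,\xi\rangle$. By construction this is also
the principal part of the right hand side. Both sides are real rational
functions which vanish at infinity and have no poles other than $w_0$ and
$\bar w_0$, so they are equal.
\end{proof}

We can now describe the basic step. Before adding a vector $x$ to $\CL$, we
add auxiliary vectors which are almost decoupled from $\CL$ and weakly
coupled to $x$. They carry the zeros created by $x$ to any place we choose
in $\CU^\pm$.

\begin{lemma}\label{step}
Let $\CL\subset\CG$ be finite dimensional, and let $x,s\in\CG$ and
$\lambda\in\R$ satisfy, for all $z$,
\begin{equation}\label{s}
 q_z(u,s)=0\quad(u\in\CL),\qquad q_z(x,s)=(z-\lambda)^2 .
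\end{equation}
Let $\Delta$ be the monic greatest common divisor of $D_{\CL+x}$ and
$(z-\lambda)^4D_\CL$, and suppose that all the zeros of $D_{\CL+x}/\Delta$
lie in $\CU^\pm$. Let $W\subset\CU$ be finite and non-empty, and let
$\tau>0$.

Then there exist $n\ge1$, a point $w_0$ within $\tau$ of $W$, and a monic
polynomial $P$ whose zero set is within Hausdorff distance $\tau$ of
$W^\pm$, with the following property. One can find $a_1,\dots,a_n\in\CG$,
linearly independent modulo $\CL+x$, for which the polynomials
\[
 D_{\CL+a_1+\dots+a_j}\quad(1\le j\le n)\qquad\text{and}\qquad
 D_{\CL+a_1+\dots+a_n+x}
\]
are as close as we please to $D_\CL\pi_{w_0}^j$ and $\Delta P$,
respectively.
\end{lemma}
\begin{proof}
By \eqref{s}, $x\notin\CL$. Rescaling $x$ and $s$, we can assume that the
distance in $\CH$ from $x$ to $\CL$ is $1$. Put
\[
 F_0=D_{\CL+x}/\Delta,\qquad F_1=(z-\lambda)^4D_\CL/\Delta .
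\]
These are coprime real monic polynomials, of degrees $2\nu$ and $2\nu+2$
for some $\nu\ge0$. After a small displacement, we can assume that the
points $w_1,\dots,w_l$ of $W$ are not zeros of $F_1$. Choose one more point
$w_0\in\CU$, close to $w_1$, with $F_1(w_0)\ne0$.

Restrict a conformal map of the unit disc onto $\CU$ to a slightly smaller
disc and rescale. This gives $f$ and $\Omega$ as in lemma~\ref{real}, such
that $f(0)=w_0$ and $\Omega$ contains $W$ and all the zeros of $F_0F_1$ in
$\CU$. Let $\kappa$ and $\delta$ be the constants of that lemma, and put
$\CK=\widehat\C\setminus\Omega^\pm$. Fix $\gamma>0$ so small that the
scalar pencil $4\gamma^2q_z(s,s)$ has norm less than $\kappa$, and that
\[
 G:=F_0-\gamma^2F_1/\pi_{w_0}\qquad\text{satisfies}\qquad
 |G/F_0-1|\le1/2\ \text{ on }\CK .
\]

\emph{Choice of $r$.} Let $T=\pi_{w_0}^{\nu-l}\pi_{w_1}\cdots\pi_{w_l}$.
The quotient $F_0/T$ is a product of factors $\pi_a/\pi_b$ with
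$a,b\in\Omega$. Since $\Omega$ is connected, each factor has a holomorphic
logarithm near $\CK$. So does $G/F_0$, and hence so does $G/T$. At the
zeros of $F_1$ in $\Omega^\pm$, the function $G/T$ is finite and non-zero.
Add to $\CK$ small disjoint closed discs centred at these zeros,
symmetrically with respect to $\R$. We obtain a compact set $\CK'$ near
which $G/T$ has a holomorphic logarithm commuting with conjugation. The
complement of $\CK'$ has two components, containing $w_0$ and $\bar w_0$.

By Runge's theorem with interpolation at finitely many points \cite{W},
there are rational functions $\varphi$, with poles only at $w_0$ and
$\bar w_0$, which approximate this logarithm uniformly on $\CK'$ and agree
with it at each zero of $F_1$ to the order of that zero. Averaging with
$\overline{\varphi(\bar z)}$, we can take $\varphi$ real. The function
\[
 \tilde r=\frac{G-Te^\varphi}{\gamma^2F_1}
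\]
is holomorphic on $\widehat\C\setminus\{w_0,\bar w_0\}$ and $O(z^{-2})$ at
infinity. We choose $\varphi$ so that $|\tilde r|<\delta$ on
$\partial\Omega$.

The function $\tilde r$ is the sum of its principal parts at $w_0$ and
$\bar w_0$. Let $r$ be obtained by truncating both at the same high order.
Then $r$ satisfies the hypotheses of lemma~\ref{real}. Put
\[
 h=F_0-\gamma^2F_1\,(\pi_{w_0}^{-1}+r).
\]
As the order of truncation grows, $h/\pi_{w_0}^\nu$ converges to
$Te^\varphi/\pi_{w_0}^\nu$ locally uniformly on
$\widehat\C\setminus\{w_0,\bar w_0\}$. The zeros of the limit there are
exactly the points of $W^\pm$. By Hurwitz's theorem we can fix $r$ so that
$h/z^{2\nu}$ has a non-zero limit at infinity, and the zero set of $h$ is
within Hausdorff distance $\tau$ of $W^\pm$.

\emph{Choice of the vectors.} Take $Z,\Gamma,\xi,Q$ from lemma~\ref{real},
and let $n$ be their size. The pencil
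$Q(z)-\gamma^2q_z(s,s)\xi\xi^\ast$ is representable. Let $J$ be the maps
\eqref{J} for this pencil, and put
\[
 a(y)=\gamma\langle y,\xi\rangle s+Jy .
\]
By \eqref{J} and \eqref{s}, for $u\in\CL$,
\begin{gather*}
 q_z(a(y),a(y'))\to\langle Q(z)y,y'\rangle,\qquad q_z(u,a(y))\to0,\\
 q_z(x,a(y))\to\gamma(z-\lambda)^2\langle\xi,y\rangle .
\end{gather*}
Let $y_1,\dots,y_n$ be an orthonormal basis in which $Z$ is upper
triangular, and let $a_j=a(y_j)$. The leading $j\times j$ block of $Q$ is
$(z-Z_j^\ast)\Gamma_j(z-Z_j)$, where $Z_j$ and $\Gamma_j$ are the leading
blocks of $Z$ and $\Gamma$. Its determinant is
$\det\Gamma_j\cdot\pi_{w_0}^j$. This gives the assertion about
$\CL+a_1+\dots+a_j$.

Now use an orthonormal basis of $\CL$ together with $a_1,\dots,a_n,x$. By
taking a Schur complement, we find that the determinant of $q_z$ in these
vectors converges to
\[
 \det Q(z)\,\big[D_{\CL+x}-\gamma^2(z-\lambda)^4D_\CL\,
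 \langle Q(z)^{-1}\xi,\xi\rangle\big]
 =\det\Gamma\cdot\Delta\,\pi_{w_0}^nh .
\]
Here $\pi_{w_0}^nh$ is a polynomial by \eqref{green}, and it has degree
$2n+2\nu$. The limit thus has the full degree $2(\dim\CL+n+1)$, so the
vectors are eventually linearly independent. We take for $P$ the monic
multiple of $\pi_{w_0}^nh$.
\end{proof}

\section{Construction of the basis}

We keep the assumptions of section~5, and suppose in addition that $M$ has
no discrete spectrum. Let $e_1,e_2,\dots$ be an orthonormal sequence of
eigenvectors of $M$, which we wish to include exactly in the trial spaces.
The sequence may be absent. In that case the index $j$ below is always $0$.

Let $\Pi_j$ be the orthogonal projection onto $\{e_1,\dots,e_j\}^\perp$.
For $x_1,\dots,x_p\in\CG$ put $\CX_{k,j}=\Pi_j\spa\{x_1,\dots,x_k\}$. We
call this tuple \emph{generic} if, for every $j\ge0$,
\begin{itemize}
\item[(G1)] the $3p$ vectors $\Pi_jB_ix_k$, $0\le i\le2$, $1\le k\le p$,
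are linearly independent;
\item[(G2)] $D_{\CX_{k-1,j}}$ and $D_{\CX_{k,j}}$ are coprime for
$1\le k\le p$.
\end{itemize}

\begin{lemma}\label{gen}
If $(x_1,\dots,x_p)$ is generic, then
$\spectwo(M|\CX_{p,j})\subset\CU^\pm$ for all $j$, and
$(x_1,\dots,x_p,x)$ is generic for a dense set of $x\in\CG$.
\end{lemma}
\begin{proof}
Let $w\in\spectwo(M|\CX_{p,j})$ with unit vector $u$, and suppose that
$(\Re w,|w|^2)\notin\operatorname{int}\mathcal C$. A separating line gives
a non-zero real polynomial $\sigma$ of degree at most two which is
non-negative on $\spec M$. By \eqref{mom}, its integral against the
spectral measure of $u$ is zero. Hence $\sigma(M)(1+M^2)^{-1}u=0$, which
contradicts (G1).

For the second assertion, by Baire's theorem it is enough to treat one
value of $j$. Condition (G1) says that a Gram determinant does not vanish,
and this determinant is a continuous real polynomial in $x$. It is non-zero
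at $x=y_1+y_2+y_3$ if $y_l$ is a sufficiently late term of a weakly null
sequence of unit vectors in shrinking spectral subspaces at $t_l$. This
follows from the invertibility of the Vandermonde matrix $(t_l^i)$. So (G1)
holds on an open dense set.

Let $w$ be a zero of $D_{\CX_{p,j}}$. The null space of $q_w$ on
$\CX_{p,j}$ has dimension one, because otherwise it would meet
$\CX_{p-1,j}$, contrary to (G2). The adjugate of the matrix of $q_w$ thus
has rank one. Consequently the determinant obtained by bordering this
matrix with $\Pi_jx$ equals $q_w(u,\Pi_jx)\,q_w(\Pi_jx,v)$ for some fixed
non-zero $u,v\in\CX_{p,j}$. Neither factor vanishes identically in $x$,
since $w$ is not real. So (G2) only excludes finitely many further closed
hyperplanes.
\end{proof}

\begin{proposition}\label{flag}
Let $W_1,W_2,\dots$ be finite non-empty subsets of $\CU$. There exist an
admissible flag
\[
 \CL_n=\spa\{e_1,\dots,e_{j(n)}\}\oplus\CX_n,
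\]
with $j(n)\to\infty$ if the $e_j$ are present, and integers
$n_1<n_2<\cdots$, such that the sets $S_n=\spectwo(M|\CX_n)$ have the
following properties.
\begin{itemize}
\item[(i)] $S_{n_k}$ is within Hausdorff distance $1/k$ of $W_k^\pm$.
\item[(ii)] If $n_k\le n\le n_{k+1}$, then $S_n$ lies within $3/k$ of
$W_k^\pm\cup W_{k+1}^\pm$, and at least one of $W_k^\pm$, $W_{k+1}^\pm$
lies within $3/k$ of $S_n$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $(y_k)$ be a dense sequence in $\CG$. We add one vector at a time,
starting from $\{0\}$. The current space will always be
$\spa\{e_1,\dots,e_j\}\oplus\CX_{p,j}$ for a generic tuple
$(x_1,\dots,x_p)$. Stage $k$ consists of two steps. In each of them we
apply lemma~\ref{step} to the restriction of $M$ to the range of $\Pi_j$,
with $\CL=\CX_{p,j}$, $W=W_k$ and $\tau=1/(2k)$. We then add
$a_1,\dots,a_n,x$ in this order.

\emph{First step}, omitted if the $e_j$ are absent. Take $x=e_{j+1}$, and
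let $\lambda$ be its eigenvalue. By (G1) for $j+1$, the vector $x$ is not
in the span of the vectors $\Pi_jB_ix_l$. So there is $s\in\Pi_j\CG$,
orthogonal to them in $\CG$, with $\langle x,s\rangle=1$. This gives
\eqref{s}. We have $D_{\CL+x}=(z-\lambda)^2D_{\CX_{p,j+1}}$. By
lemma~\ref{gen}, $\Delta=(z-\lambda)^2\Delta'$, where $\Delta'$ divides
$D_\CL$, and the zeros of $D_{\CL+x}/\Delta$ lie in $\CU^\pm$. Take the
vectors $a_i$ from lemma~\ref{step}, and perturb them one after another so
that $(x_1,\dots,x_p,a_1,\dots,a_n)$ is generic. After $x$ has been added,
the polynomial of the new space $\CX_{p+n,j+1}$ is as close as we please
to $\Delta'P$.

\emph{Second step.} Let $p$ and $j$ have their updated values. Choose $x'$
with $\|x'-y_k\|_\CG<1/k$ such that $(x_1,\dots,x_p,x')$ is generic, and
put $x=\Pi_jx'$. By (G1) there is $s\in\Pi_j\CG$ satisfying \eqref{s} with
$\lambda=0$. By (G2) and lemma~\ref{gen}, $\Delta=1$ and the zeros of
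$D_{\CL+x}$ lie in $\CU^\pm$. Take the $a_i$ from lemma~\ref{step}. Perturb
them, and then $x'$, so that $(x_1,\dots,x_p,a_1,\dots,a_n,x')$ is generic
and still $\|x'-y_k\|_\CG<1/k$. Let $n_k$ be the dimension reached at the
end of this step.

In both steps we take the approximations so accurate that the zero sets
move by less than $1/(2k)$. Let $S$ be the second order spectrum of
$\CX_{p,j}$ at the start of a step. While the $a_i$ are being added, $S_n$
is within Hausdorff distance $1/k$ of $S\cup\{w\}^\pm$ for some $w\in W_k$.
At the end of the step it is within Hausdorff distance $1/k$ of
$S'\cup W_k^\pm$, where $S'\subseteq S$, and $S'=\varnothing$ in the second
step. This proves (i) and (ii). The flag is admissible because $\CL_{n_k}$
contains a vector within $1/k$ of $y_k$.
\end{proof}

\section{Proof of theorem 2}

We assume \eqref{red}. Clearly (b) implies (a). A limiting set is closed
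and symmetric, so (a) implies (c) by theorem~\ref{t1} and
lemma~\ref{upper}. Let $\Lambda$ satisfy (c) and put $F=\Lambda\cap\CQ$.
Then $\Lambda=\specd M\cup F$, and $F$ contains all the accumulation points
of $\specd M$. We construct the flag in three cases.

\medskip
\emph{Case 1: $\Sigma$ has at least three points.} If $F\ne\varnothing$,
choose finite sets $W_k\subset\CU$ such that $W_k^\pm\to F$ in the
Hausdorff metric. If $F=\varnothing$, let $W_k$ alternate between two
different one point subsets of $\CU$. By proposition~\ref{flag}, the sets
$S_n$ converge to $F$ in the first situation and have empty limiting set in
the second. It remains to include the discrete spectrum.

Let $M_c$ be the restriction of $M$ to the orthogonal complement $\CH_c$ of
the eigenvectors belonging to $\specd M$. If $\specd M$ is finite, apply
proposition~\ref{flag} to $M_c$, without the $e_j$, and put the discrete
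eigenvectors at the beginning of the flag.

Otherwise $M$ is bounded. Choose accumulation points $\mu_j$ of $\specd M$
so that every tail of $(\mu_j)$ is dense in the set of these accumulation
points. The operator $M_0=M_c\oplus\diag(\mu_j)$ on $\CH_c\oplus\ell^2$
satisfies $\spec M_0=\spece M_0=\Sigma$. Apply proposition~\ref{flag} to
$M_0$, with the standard basis of $\ell^2$ as $(e_j)$.

Now choose distinct $\lambda_j\in\specd M$ close to $\mu_j$, and put
$M_1=M_c\oplus\diag(\lambda_j)$. The space $\CX_n$ is orthogonal to
$e_1,\dots,e_{j(n)}$. Hence $\spectwo(M_1|\CX_n)$ is within Hausdorff
distance $1/n$ of $S_n$, provided that
$\sup_{j>j(n)}|\lambda_j-\mu_j|$ is small enough. Since $j(n)\to\infty$,
these requirements impose only finitely many conditions on each
$\lambda_j$, so they can all be met.

Identify $e_j$ with a unit eigenvector of $M$ for $\lambda_j$. Then $M_1$
is the restriction of $M$ to a reducing subspace, and the complement of
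this subspace has an orthonormal basis of discrete eigenvectors. Insert
these in the flag, one after each stage, for as long as any remain. We
obtain an admissible flag for $M$. Its second order spectra are the unions
of the sets $\spectwo(M_1|\CX_n)$ with finite sets which increase to
$\specd M$. This proves (b) in case~1, as well as the last assertion of the
theorem.

\medskip
\emph{Case 2: $\Sigma=\{\alpha\}$.} Either $\alpha$ is an accumulation
point of $\specd M$, or its eigenspace has finite codimension and $\alpha$
is a Matsaev point. Thus $\CQ\subseteq\Lambda_0$. The only set satisfying
(c) is $\Lambda_0$, and any orthonormal basis will do.

\medskip
\emph{Case 3: $\Sigma=\{\alpha,\beta\}$.} Now $M$ is bounded and has an
orthonormal basis of eigenvectors, and $\CQ$ is the circle through $\alpha$
and $\beta$ centred on $\R$.

Suppose that one of the two points, say $\alpha$, is not in $F$. Then
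$\alpha\notin\Lambda_0$, so it is an isolated eigenvalue of infinite
multiplicity which is not a Matsaev point. Let $R$ be its reduced resolvent
and $c=(\beta-\alpha)^{-1}$. The operator $K=R-c$ is compact and lies
outside the Matsaev ideal. In particular it has infinite rank, so
$\beta\in F$. Replacing $M$ by $-M$ if necessary, we can assume that the
positive eigenvalues $\kappa_1\ge\kappa_2\ge\cdots$ of $K$ satisfy
$\sum\kappa_j/j=\infty$. The same divergence holds for every tail of this
sequence, and for its subsequences of even and of odd terms.

Whether or not $\alpha,\beta\in F$, we first prove the following claim.
\emph{For every finite dimensional $\CV\subset\CH$ and $\tau>0$, there is a
finite dimensional $\CL$ such that each unit vector of $\CV$ is within
$\tau$ of $\CL$, and $\spectwo(M|\CL)$ is within Hausdorff distance $\tau$
of $\Lambda$.}

We take for $\CL$ a sum of pieces supported on disjoint finite sets of
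basis eigenvectors. Start with finitely many basis eigenvectors whose span
nearly contains $\CV$ and whose eigenvalues form a fine net in $\spec M$.

If $\alpha\notin F$, replace each of these vectors $\psi$ which has
eigenvalue $\alpha$ by a subspace $\CL'$ from lemma~\ref{ex}, with
$\lambda=\alpha$. For $\CE_0$ use the span of $\psi$ and unused
eigenvectors for $\alpha$, and for the $f_j$ use a distant tail of the
eigenvectors of $K$. The second order spectrum of $\CL'$ is then as close
to $\beta$ as we wish. With the tail fixed, $\|C\|\to\infty$ as
$N\to\infty$, by monotone convergence. Composing $C$ with a unitary
operator on $\CE_0$ does not change \eqref{inv}, so we can arrange that
$Cv=\|C\|\psi$ for a unit vector $v$. Then
$\dist(\psi,\CL')\le\|R\|/\|C\|$, which is arbitrarily small.

Finally, let $e$ and $e'$ be unused eigenvectors with eigenvalues $\alpha'$
and $\beta'$ close to $\alpha$ and $\beta$. As $\theta$ varies, the second
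order spectrum of the span of $e\cos\theta+e'\sin\theta$ runs through the
circle with diameter from $\alpha'$ to $\beta'$. We add one such vector for
each point of a fine net in $F$. This proves the claim.

Next we pass to nested subspaces. Let $(y_k)$ be dense in $\CH$. Choose
$\CV_{k+1}$ inductively by applying the claim to $\CV_k+y_k$ with a small
$\tau_{k+1}$, where $\tau_k\to0$. If $P_k$ is the orthogonal projection
onto $\CV_k$, then $T_k=I-(I-P_{k+1})P_k$ maps $\CV_k$ into $\CV_{k+1}$,
and $\|T_k-I\|\le\tau_{k+1}$. Put $U_k=\lim_{l\to\infty}T_l\cdots T_k$. If
the $\tau_k$ decrease fast enough, then $\|U_k-I\|\to0$ and the second
order spectra of $U_k\CV_k$ and $\CV_k$ are within Hausdorff distance
$1/k$. The spaces $U_k\CV_k$ are nested, since $U_k=U_{k+1}T_k$. They are
admissible, and their second order spectra converge to $\Lambda$.

It remains to fill in the missing dimensions without losing any point of
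$F$. Divide the basis of eigenvectors into two parts, so that
$M=M^1\oplus M^2$ and both summands have essential spectrum
$\{\alpha,\beta\}$. If $\alpha\notin F$, assign the eigenvectors of the
$\kappa_j$ to the two parts alternately. The preceding argument gives
nested admissible sequences $(\CL^i_k)$ for $M^i$, whose second order
spectra converge to $\specd M^i\cup F$. Refine the chain
\[
 \cdots\subseteq\CL^1_k\oplus\CL^2_k\subseteq\CL^1_{k+1}\oplus\CL^2_k
 \subseteq\CL^1_{k+1}\oplus\CL^2_{k+1}\subseteq\cdots
\]
to a flag, enlarging one summand at a time. Apart from finitely many, each
member of the flag has some $\CL_k^i$ as one of its two summands, so the
limiting set contains $F$. By theorem~\ref{t1} it also contains
$\specd M$. It contains nothing else, because along the subsequence
$\CL^1_k\oplus\CL^2_k$ the second order spectra converge to $\Lambda$. This
completes the proof of theorem~\ref{t2}.

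\end{document}
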